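\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof} }{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Nosal's theorem, books, and maximum cuts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a graph $G$ has $m$ edges and spectral radius $\rho\geq\sqrt{m}$,
and is not complete bipartite apart from isolated vertices. Nikiforov proved
that some edge of $G$ lies in more than $\frac{1}{12}\sqrt[4]{m}$ triangles.

This note proves his theorem in a few lines, with the larger bound $\rho/6$.
The argument is a count of walks of length three, followed by the pigeonhole
principle on the edges outside a maximum cut.\medskip

\textbf{Keywords:} \textit{spectral radius; booksize; maximum cut; walks.}
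\end{abstract}

\section{Introduction}

A graph with $m$ edges whose largest adjacency eigenvalue $\rho$ exceeds
$\sqrt{m}$ must have a triangle, as Nosal \cite{Nos70} found in 1970. Zhai,
Lin, and Shu \cite{ZLS21} conjectured that for large $m$ it must have many
triangles on a single edge. Denote by $bk(G)$ the largest number of triangles
of $G$ sharing an edge. Nikiforov \cite{Nik21} established the conjecture in
the following form:

\begin{theorem}[Nikiforov]\label{thN}
Let $G$ be a graph with $m\geq1$ edges and $\rho^{2}\geq m$. Then either $G$ is
complete bipartite apart from isolated vertices, or
\[
bk(G)>\frac{1}{12}\sqrt[4]{m}.
\]
\end{theorem}

His proof combines an edge deletion procedure, limits of walk counts, and a
count of four-vertex subgraphs. For $\rho^{2}>m$, the bound was later raised to
$\sqrt{m}/24$ by Li, Liu, and Zhang \cite{LLZ26}, to $\sqrt{m}/9$ by Zhai, Li,
and Lou \cite{ZLL26}, and to $\sqrt{m}/4$ by Chen, Li, and Tang \cite{CLT26}.
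Finally, Zhao, You, Zeng, and Zhang \cite{ZYZZ26} obtained the optimal bound
$\rho/3$.

The simplest proof known to us is that of \cite{ZYZZ26}, as recast by Li, Liu,
and Ning \cite[Section 2.1]{LLN26}. After passing to a connected graph, it
introduces two eigenvector-weighted subgraph counts and relates them by an
identity and by a charging lemma, which examines each way a neighborhood can
meet a triangle. A further lemma handles triangle-free graphs.

Our aim is a simpler proof of Theorem \ref{thN}. We show the following:

\begin{theorem}\label{mt}
Let $G$ be a graph with $m\geq1$ edges and $\rho^{2}\geq m$. Then either $G$ is
complete bipartite apart from isolated vertices, or
\[
bk(G)\geq\frac{\rho}{6}.
\]
\end{theorem}

Theorem \ref{thN} follows at once, because
$\rho/6\geq\sqrt{m}/6>\sqrt[4]{m}/12$.

The proof needs no connectivity, weighted subgraph counts, or charging, and the
exceptional graphs come from the bipartite case alone. Its plan is borrowed
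from a nonspectral setting: Li, Feng, and Peng \cite{LFP25} reproved Edwards'
theorem on books by comparing the number of triangles with the number of edges
that must be deleted to make a graph bipartite. What we add is a spectral
inequality, Lemma \ref{cut}, that makes this comparison work under Nosal's
condition.

Sections \ref{sups} and \ref{mtS} contain the proof. In the last section we
show that a few more lines recover the bound $\rho/3$.

\section{Notation and preliminary results}

For a graph $G$ with $m$ edges, we let:\medskip

- $A$ be its adjacency matrix and $\rho$ the largest eigenvalue of $A$;\medskip

- $t$ be the number of its triangles;\medskip

- $c$ be the size of a maximum cut, that is, the largest number of edges
joining a set of vertices to its complement;\medskip

- $N(u)$ be the neighborhood of a vertex $u$, and $d(u)=|N(u)|$.\medskip

The all-ones vector is denoted by $\mathbf{j}$. By the Perron--Frobenius
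theorem, whether or not $G$ is connected, there is a nonnegative vector
$\mathbf{x}$ with $A\mathbf{x}=\rho\mathbf{x}$ and
$\mathbf{x}^{T}\mathbf{j}=1$.

The next fact is well known; we include its proof for completeness.

\begin{lemma}\label{bip}
A bipartite graph with $\rho^{2}\geq m\geq1$ is complete bipartite apart from
isolated vertices.
\end{lemma}

\begin{proof}
Let $B$ be the biadjacency matrix. The eigenvalues of $BB^{T}$ are nonnegative,
their sum is $m$, and the largest is $\rho^{2}\geq m$. So $B$ has rank one. Its
nonzero rows are proportional $(0,1)$-vectors, and hence are all equal.
\end{proof}

\section{\label{sups}A result supporting the proof of Theorem \ref{mt}}

The key point is that a graph whose maximum cut is smaller than $\rho^{2}$ has
triangles in proportion to the shortfall.

\begin{lemma}\label{cut}
Every graph satisfies $\rho^{3}\leq c\rho+6t$.
\end{lemma}

\begin{proof}
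Fix a vertex $u$ and count the walks $uvyz$. If $z\in N(v)$, then $(v,y,z)$ is
an ordered triangle, so there are at most $6t$ such walks. If $z\notin N(v)$,
then the edge $yz$ goes from $N(v)$ to its complement, so there are at most $c$
such walks for each of the $d(u)$ choices of $v$. Thus, entrywise,
\[
A^{3}\mathbf{j}\leq cA\mathbf{j}+6t\,\mathbf{j}.
\]
Multiplying on the left by $\mathbf{x}^{T}$ gives the assertion.
\end{proof}

\section{\label{mtS}Proof of Theorem \ref{mt}}

Fix a maximum cut. Every triangle has two vertices on the same side, so it
contains one of the $m-c$ uncut edges. Hence,
\begin{equation}
t\leq bk(G)\,(m-c). \label{ph}
\end{equation}
By $m\leq\rho^{2}$, Lemma \ref{cut}, and (\ref{ph}),
\[
\rho\,(m-c)\leq\rho^{3}-c\rho\leq6t\leq6\,bk(G)\,(m-c).
\]
If $c<m$, this gives $bk(G)\geq\rho/6$. If $c=m$, then $G$ is bipartite and
Lemma \ref{bip} applies. This proves Theorem \ref{mt}, and with it Theorem
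\ref{thN}.\hfill$\Box$

\section{Concluding remarks}

Lemma \ref{cut} is a spectral analog of the bound $c\geq4m^{2}/n^{2}-6t/n$ for
graphs of order $n$, which also comes from cutting along neighborhoods, an idea
of Erd\H{o}s, Faudree, Pach, and Spencer \cite{EFPS88} (see also \cite{Sud07}).
It resembles the inequality $\rho^{3}\leq m\rho+3t$ of Bollob\'{a}s and
Nikiforov \cite{BoNi07}, which, however, says nothing when $\rho^{2}=m$.
Bounding a polynomial in $\rho$ by row sums is a standard device; see, e.g.,
\cite{ElZh00}.

Although Theorem \ref{thN} does not require it, the same proof can be refined
to give the optimal bound of \cite{ZYZZ26}, by bringing back one weighted count
and a variant of the charging step of \cite{ZYZZ26,LLN26}. Suppose that
$c<m\leq\rho^{2}$, and put $\beta=bk(G)$. Let $t(v)$ be the number of triangles
containing $v$, and set $P=\sum_{v}x_{v}t(v)$. Splitting the walks $vyz$ as in
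Lemma \ref{cut} gives $(A^{2}\mathbf{j})_{v}\leq c+2t(v)$, and so
\[
0<m-c\leq\rho^{2}-c\leq2P.
\]
A triangle with $k$ vertices in $N(u)$ has $\binom{k}{2}\geq k-1$ edges in
$N(u)$, and $N(u)$ spans $t(u)$ edges. Therefore,
\[
\sum_{v\in N(u)}t(v)\leq t+\beta\,t(u).
\]
Multiplying by $x_{u}$, summing over $u$, and using (\ref{ph}), we obtain
\[
\rho P\leq t+\beta P\leq\beta(m-c)+\beta P\leq3\beta P.
\]
Since $P>0$, it follows that $\beta\geq\rho/3$.

\end{document}
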